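\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\SG{{\mathfrak S}}
\def\NN{{\mathbb N}}
\def\CC{{\mathcal C}}
\def\ssh{\Cup}
\def\wt{\widetilde}
\def\id{\operatorname{id}}
\def\Des{\operatorname{Des}}
\def\des{\operatorname{des}}
\def\maj{\operatorname{maj}}
\def\inv{\operatorname{inv}}
\def\eul{\operatorname{eul}}
\def\El{\operatorname{El}}
\def\Ic{\operatorname{Ic}}
\def\Mc{\operatorname{Mc}}
\def\Sc{\operatorname{Sc}}

\title[Double and noncommutative equidistribution]{Double and noncommutative
versions of the Foata-Sch\"utzenberger equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
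Hivert, Novelli and Thibon proved that the sorted inversion, major and saillance
codes are equidistributed on an inverse descent class. We lift their theorem to
an identity which involves two codes at once and holds in the algebra of
pseudo-roots of a noncommutative polynomial. It yields a noncommutative formula
for the major code, and a joint equidistribution of the codes of a permutation
and of its mirror image, with a flagged ribbon function of two alphabets as
generating series. Converses show that neither the family of codes nor the family
of classes can be enlarged, and that the major code alone forces the relations of
pseudo-roots among its weights.
\end{abstract}

\maketitle

\section{Introduction}

MacMahon \cite{MM} showed that $\inv$ and $\maj$ are equidistributed on $\SG_n$,
and Foata and Sch\"utzenberger \cite{FS} that this remains true on each
\emph{inverse descent class} $\CC_I$. Both statistics are sums of entries of a
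code, the invcode $\Ic$ and the majcode $\Mc$. Hivert, Novelli and Thibon
\cite{HNT} singled out a family of \emph{acceptable} codes, containing $\Ic$,
$\Mc$ and their saillance code $\Sc$, and proved that for every such code $G$
\begin{equation}\label{HNT}
\sum_{\sigma\in\CC_I}\ \prod_{i=1}^n x_{G_i(\sigma)}=r_I(\mathbf X_I),
\end{equation}
a flagged ribbon Schur function. They gave a noncommutative form of (\ref{HNT})
for the invcode, and observed that the corresponding formula fails for the
majcode. The strongest later refinement that we know of is due to Han \cite{Han}.
It adds the descent set to the comparison of $\Mc$ with $\Ic$, and contains
earlier results of Skandera \cite{Sk} and of Foata and Han \cite{FH}.

We obtain (\ref{HNT}) as a specialization of a noncommutative identity on pairs
of codes (Theorem~\ref{main}). Here are two other specializations. First, if
$\wt\sigma$ is the mirror image of $\sigma$, the polynomial
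\begin{equation}\label{double}
\sum_{\sigma\in\CC_I}\ \prod_{i=1}^n
\bigl(x_{G_i(\sigma)}+y_{H_i(\wt\sigma)}\bigr)
\end{equation}
is the same for all pairs $(G,H)$ of acceptable codes, and is an explicit
determinant. Second, for every acceptable code,
\begin{equation}\label{nc}
\sum_{\sigma\in\CC_I} z(A_1,G_1(\sigma))\cdots z(A_n,G_n(\sigma))
=\sum_{\sigma\in\CC_I} a_{\Ic_1(\sigma)}\cdots a_{\Ic_n(\sigma)}.
\end{equation}
The $z(A,v)$ are the pseudo-roots of Gelfand, Retakh and Wilson \cite{GR,GRW},
the sets $A_i$ are read off from $\sigma$ and $G$, and the $a_c$ are free
noncommuting elements. Both statements give back (\ref{HNT}), the first for
$y_c=0$ and the second for $z(A,v)=x_v$.

For the majcode, (\ref{double}) can be refined by the number of descents
(Theorem~\ref{euler}). This does not contain Han's theorem, whose set-valued
statistic, as we shall see, does not survive the introduction of the second
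alphabet. Section~\ref{sec-conv} proves three converses, on the codes, on the
classes and on the weights.

The method of inserting one increasing run at a time, followed by
inclusion-exclusion, comes from \cite{HNT}. For $G=H=\Ic$, the evaluation of
(\ref{double}) amounts to the classical tableau formula for factorial complete
functions \cite{Mac}. The new point is the independence of the two codes.

\section{Notations}

\subsection*{Words and permutations}

We write $\NN=\{0,1,\ldots\}$, and $[a,b]$ for an interval of integers, empty if
$b<a$. For $\sigma\in\SG_n$, let $\sigma^{(i)}\in\SG_{n-i+1}$ be the standardized
subword formed by the letters $\ge i$. A permutation $\beta\in\SG_l$ has $l+1$
\emph{slots}, slot $k\in[0,l]$ being the place after its first $k$ letters. We
denote by $1\ssh_k\beta$ the result of adding $1$ to all letters and putting a
new letter $1$ in slot $k$. The set $\id_r\ssh\beta$ consists of the
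$\sigma\in\SG_{l+r}$ such that $\sigma^{(r+1)}=\beta$ and $1,\ldots,r$ occur in
this order.

\subsection*{Compositions}

For a composition $I=(i_1,\ldots,i_m)$ of $n$, we set $\ell(I)=m$ and
$$n_a=n-i_1-\cdots-i_a\quad(0\le a\le m),\qquad
\Des(I)=\{n-n_1,\ldots,n-n_{m-1}\}.$$
We write $J\le I$ if $\Des(J)\subseteq\Des(I)$. The class $\CC_I$ is the set of
$\sigma\in\SG_n$ in which $i+1$ is to the left of $i$ exactly when $i\in\Des(I)$.
The union $\CC_{\le I}$ of the $\CC_J$ with $J\le I$ is the disjoint union of the
sets $\id_{i_1}\ssh\beta$, for $\beta\in\CC_{\le(i_2,\ldots,i_m)}$.

\subsection*{Codes}

Suppose that a permutation $\tau_\beta$ of $[0,l]$ is given for every $l\ge0$ and
$\beta\in\SG_l$. We think of $\tau_\beta(k)$ as the label of slot $k$. The rule
$$G(1\ssh_k\beta)=(\tau_\beta(k),G(\beta))$$
defines a bijection $G=(G_1,\ldots,G_n)$ from $\SG_n$ to the \emph{sub-diagonal}
words, those with $0\le c_i\le n-i$. In this paper, a \emph{code} is always of
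this form. Following \cite{HNT}, it is \emph{acceptable} if
\begin{equation}\label{acc}
\tau_{\beta'}[0,k]=\tau_\beta[0,k]\qquad\text{whenever }\beta'=1\ssh_k\beta,
\end{equation}
where $\tau[0,k]=\{\tau(0),\ldots,\tau(k)\}$. Acceptable codes can be built size
by size, each $\tau_{\beta'}$ being chosen freely subject to (\ref{acc}).

The three basic examples \cite{HNT} are as follows. The \emph{invcode} has
$\tau_\beta(k)=k$. The \emph{scode} has $\tau_\beta(0)=0$ and
$\tau_\beta(k)=l+1-\beta(k)$ for $k\ge1$. The \emph{majcode} has
$\tau_\beta(k)=\maj(1\ssh_k\beta)-\maj(\beta)$. To describe the latter, regard
each slot $k\ge1$ as a descent or a rise of $\beta$, the last one being a rise.
If $e=\des(\beta)$, slot $0$ has label $e$, the $\delta$-th descent from the left
has label $e-\delta$, and the $\rho$-th rise has label $e+\rho$. In particular,
\begin{equation}\label{interval}
\tau_\beta[0,k]=[d,d+k],\qquad d=\#\{j\in\Des(\beta)\mid j>k\}.
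\end{equation}

\section{Pseudo-roots and codes}

\subsection{From factorizations to pseudo-roots}

Let $R$ be a ring, not necessarily commutative, and $\Omega$ a set. We abbreviate
$K\cup\{u\}$ to $Ku$. A \emph{system of pseudo-roots} on $\Omega$ is a family of
elements $z(K,v)\in R$, indexed by the finite sets $K\subset\Omega$ and the
letters $v\notin K$, such that for distinct $u,v\notin K$
\begin{align}
z(K,u)+z(Ku,v)&=z(K,v)+z(Kv,u),\label{lin}\\
z(Ku,v)\,z(K,u)&=z(Kv,u)\,z(K,v).\label{quad}
\end{align}
These are the defining relations of the algebra $Q_n$ of \cite{GRW}. With $t$
central, they say that $(1-tz(Ku,v))(1-tz(K,u))$ is symmetric in $u$ and $v$.
Hence
$$E_\emptyset=1,\qquad E_{Kv}=(1-tz(K,v))\,E_K$$
defines polynomials $E_K\in R[t]$, independently of the order in which the
letters of $K$ are added. We define complete functions of a difference by
$$\sum_{r\ge0}t^rS_r(K-L)=E_L\,E_K^{-1}.$$

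For example, one can take $z(K,v)=x_v$ with commuting $x_v$, or $z(K,v)=a_{|K|}$
with arbitrary $a_c$. Generic elements $x_v$ of a division ring give rise to a
system in which $z(\emptyset,v)=x_v$ and $z(K,v)$ is the conjugate of $x_v$ by a
Vandermonde quasideterminant \cite{GR,GRW}.

From now on, $\Omega=\NN\sqcup\overline\NN$ consists of two copies of $\NN$, and
$$X_l=\{0,\ldots,l\},\qquad Y_l=\{\bar0,\ldots,\bar l\}.$$
If $z'$ and $z''$ are systems on $\NN$ and on $\overline\NN$, and every value of
$z'$ commutes with every value of $z''$, then
\begin{equation}\label{prod}
z(K,v)=z'(K\cap\NN,v),\qquad z(K,\bar v)=z''(K\cap\overline\NN,\bar v)
\end{equation}
is a system on $\Omega$.

\subsection{From pseudo-roots to weights on permutations}

Let $G$ and $H$ be two codes, with slot labels $\tau$ and $\tau^H$. For
$\beta\in\SG_l$, put $\eta_\beta(k)=\tau^H_{\wt\beta}(l-k)$. This is the first
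entry of the $H$-code of the mirror image of $1\ssh_k\beta$. The code $H$ is
acceptable if and only if
\begin{equation}\label{coacc}
\eta_{\beta'}[k+1,l+1]=\eta_\beta[k,l]\qquad\text{whenever }\beta'=1\ssh_k\beta.
\end{equation}

\begin{definition}
Let $K=\tau_\beta[0,k-1]\cup\overline{\eta_\beta[k+1,l]}$ be the set of the
$G$-labels to the left of slot $k$ and of the barred $H$-labels to its right. We
set
$$w(1\ssh_k\beta)=z(K,\tau_\beta(k))-z\bigl(K,\overline{\eta_\beta(k)}\bigr).$$
The \emph{weight} of $\sigma\in\SG_n$ is
$W(\sigma)=w(\sigma^{(1)})\,w(\sigma^{(2)})\cdots w(\sigma^{(n)})$.
\end{definition}

\section{Noncommutative and commutative generating functions}

\begin{theorem}\label{main}
Let $G$ and $H$ be acceptable codes and $z$ a system of pseudo-roots on $\Omega$.
For each composition $I=(i_1,\ldots,i_m)$,
\begin{equation}\label{shuf}
\sum_{\sigma\in\CC_{\le I}}W(\sigma)
=S_{i_1}(X_{n_1}-Y_{n_0-1})\cdots S_{i_m}(X_{n_m}-Y_{n_{m-1}-1}).
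\end{equation}
Denoting this product by $S^I$, we therefore have
\begin{equation}\label{ribbon}
\sum_{\sigma\in\CC_I}W(\sigma)=\sum_{J\le I}(-1)^{\ell(I)-\ell(J)}S^J,
\end{equation}
which depends neither on $G$ nor on $H$.
\end{theorem}

Two lemmas are needed. For $\beta\in\SG_l$ and $-1\le k\le l$, let
$$P_k(\beta)=\tau_\beta[0,k]\cup\overline{\eta_\beta[k+1,l]}.$$
These sets lead from $P_{-1}(\beta)=Y_l$ to $P_l(\beta)=X_l$ by exchanging one
letter at a time.

\begin{lemma}\label{step}
If $\beta'=1\ssh_k\beta$, then
$E_{P_k(\beta)}^{-1}-E_{P_{k-1}(\beta)}^{-1}=t\,E_{P_k(\beta')}^{-1}\,w(\beta')$.
\end{lemma}

\begin{proof}
Let $K$ be as in the definition of $w(\beta')$, and let $u=\tau_\beta(k)$ and
$v=\overline{\eta_\beta(k)}$. Then $P_k(\beta)=Ku$ and $P_{k-1}(\beta)=Kv$, while
(\ref{acc}) and (\ref{coacc}) give $P_k(\beta')=Kuv$. Now
$$E_{Ku}^{-1}=E_{Kuv}^{-1}\,(1-tz(Ku,v)),\qquad
E_{Kv}^{-1}=E_{Kuv}^{-1}\,(1-tz(Kv,u)).$$
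The difference is $tE_{Kuv}^{-1}(z(Kv,u)-z(Ku,v))$. By (\ref{lin}), the last
factor equals $z(K,u)-z(K,v)=w(\beta')$.
\end{proof}

\begin{lemma}\label{run}
Let $\beta\in\SG_l$, $k\in[0,l]$ and $r\ge1$. Let $T_r(\beta,k)$ be the sum of
$w(\sigma^{(1)})\cdots w(\sigma^{(r)})$ over the $\sigma\in\id_r\ssh\beta$ in
which the letter $r$ lies in one of the slots $0,\ldots,k$ of $\beta$. Then
$$T_r(\beta,k)=S_r(P_k(\beta)-Y_{l+r-1}).$$
\end{lemma}

\begin{proof}
We use induction on $r$, with $T_0=S_0=1$. Put $\beta_j=1\ssh_j\beta$ and
$Y=Y_{l+r-1}$. If $r$ lies in slot $j$ of $\beta$, the smaller letters lie in the
slots $0,\ldots,j$ of $\beta_j$. Since $\beta_j$ has size $l+1$,
$$T_r(\beta,k)=\sum_{j=0}^kT_{r-1}(\beta_j,j)\,w(\beta_j)
=\sum_{j=0}^kS_{r-1}(P_j(\beta_j)-Y)\,w(\beta_j).$$
Multiply the identity of Lemma~\ref{step} on the left by $E_Y$ and take the
coefficient of $t^r$. This shows that the $j$-th term is
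$S_r(P_j(\beta)-Y)-S_r(P_{j-1}(\beta)-Y)$, so the sum telescopes. Finally,
$S_r(P_{-1}(\beta)-Y)=0$, because $E_YE_{Y_l}^{-1}$ is a product of $r-1$ linear
factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With $k=l$, Lemma~\ref{run} gives
$$\sum_{\sigma\in\id_r\ssh\beta}W(\sigma)=S_r(X_l-Y_{l+r-1})\,W(\beta).$$
Induction on $m$ proves (\ref{shuf}), and (\ref{ribbon}) follows by
inclusion-exclusion.
\end{proof}

Taking $z''=0$ in (\ref{prod}) and comparing $G$ with $\Ic$, we get the
noncommutative form of (\ref{HNT}).

\begin{corollary}\label{cor-nc}
Let $G$ be acceptable, let $z$ be a system of pseudo-roots on $\NN$, and put
$a_c=z([0,c-1],c)$. Let $A_i$ be the set of labels of the slots of
$\sigma^{(i+1)}$ lying to the left of the one which receives the letter $i$. Then
{\rm(\ref{nc})} holds for every composition $I$.
\end{corollary}

In the algebra presented by (\ref{lin}) and (\ref{quad}), the $a_c$ are free, as
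the system $z(K,v)=a_{|K|}$ shows. The right-hand side of (\ref{nc}) is then the
noncommutative flagged ribbon that \cite{HNT} attach to the invcode.

For example, $\CC_{31}=\{1243,1423,4123\}$ has majcodes $1110$, $1010$, $0010$.
With $b=z(\emptyset,1)$ and $c=z(\{1\},0)$, Equation (\ref{nc}) reads
$$(b^2+bc+c^2)\,a_1a_0=(a_0^2+a_0a_1+a_1^2)\,a_1a_0,$$
which indeed follows from $b+c=a_0+a_1$ and $cb=a_1a_0$.

Next, take commuting indeterminates, with $z(K,v)=x_v$ and $z(K,\bar v)=-y_v$,
and identify $X_l$ and $Y_l$ with the corresponding sets of variables. Then
$S_r(X-Y)$ becomes $h_r(X|Y)$, defined by
$$\sum_rt^rh_r(X|Y)=\prod_{y\in Y}(1+ty)\prod_{x\in X}(1-tx)^{-1},$$
with $h_r=0$ for $r<0$. The alternating sum (\ref{ribbon}) is the expansion of a
Hessenberg determinant.

\begin{corollary}\label{cor-double}
For any two acceptable codes $G$ and $H$,
$$\sum_{\sigma\in\CC_I}\ \prod_{i=1}^n
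\bigl(x_{G_i(\sigma)}+y_{H_i(\wt\sigma)}\bigr)
=\det\Bigl(h_{n_{a-1}-n_b}\bigl(X_{n_b}\,|\,Y_{n_{a-1}-1}\bigr)\Bigr)_{1\le a,b\le m}.$$
\end{corollary}

In combinatorial terms, let $\sigma$ run over $\CC_I$ and $S$ over the subsets of
$[1,n]$. The joint distribution of the two sorted vectors
$(G_i(\sigma))_{i\notin S}^\uparrow$ and $(H_i(\wt\sigma))_{i\in S}^\uparrow$ does
not depend on $(G,H)$. The case $S=\emptyset$ is (\ref{HNT}).

For the invcode, the two indices attached to $i$ count the greater letters on its
left and on its right. For the scode, they record the nearest greater letter on
each side. For the majcode, they are the increments of $\maj(\sigma)$ and of
$\maj(\wt\sigma)$. A numerical example is given in Section~\ref{sec-tables}.

\section{Majcodes of labelled permutations}

The results above apply to the major index computed with respect to any total
order on the letters. Let $p_0,p_1,\ldots$ be distinct real numbers. For
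$\sigma\in\SG_n$, let $\maj_p(\sigma)$ be the major index of the word obtained by
replacing each letter $i$ by $p_{n-i}$. Put $d_l=\des(p_l\cdots p_1p_0)$. The
intervals $[-d_l,l-d_l]$ are nested, so they can be written
$\{\epsilon_0,\ldots,\epsilon_l\}$ for a single sequence $(\epsilon_c)$.

The next statement recasts the insertion lemma of \cite{HLR}, in the form given
by Novick \cite[Lemma 4.1]{Nov}. We include the short proof.

\begin{proposition}
The rule $\epsilon_{\tau_\beta(k)}=\maj_p(1\ssh_k\beta)-\maj_p(\beta)-d_l$, for
$\beta\in\SG_l$, defines an acceptable code. For $p_l=-l$, it is the majcode.
\end{proposition}

\begin{proof}
Let $b_1\cdots b_l$ be the relabelled word of $\beta$, let $x=p_l$, and let
$\mu_k$ be the increase of its major index when $x$ is put in slot $k$. Set
$\alpha_k=\des(x\,b_{k+1}\cdots b_l)$ and, for $k\ge1$,
$$\chi_k=[b_k>x]+[x>b_{k+1}]-[b_k>b_{k+1}]\in\{0,1\},$$
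where brackets denote truth values and the last two terms are omitted if $k=l$.
Directly from the definitions,
$$\mu_0=\alpha_0,\qquad \mu_k=\alpha_k+k\chi_k,\qquad
\alpha_k=\alpha_{k-1}-1+\chi_k.$$
By induction, $\{\mu_0,\ldots,\mu_k\}=[\alpha_k,\alpha_k+k]$. As $\alpha_l=0$,
the map $\tau_\beta$ is a permutation of $[0,l]$. When $\beta$ is replaced by
$1\ssh_k\beta$, the number $\alpha_k$ becomes
$\des(p_{l+1}\,x\,b_{k+1}\cdots b_l)=\alpha_k+d_{l+1}-d_l$. This gives
(\ref{acc}).
\end{proof}

After relabelling, $\CC_I$ is the set of linear extensions of an arbitrarily
labelled zigzag poset, and $\CC_{\le I}$ is the shuffle of arbitrary disjoint
words. So Theorem~\ref{main} is also a double and noncommutative form of the
major index formula for shuffles \cite{St,GG}, which is the case
$x_c=q^{\epsilon_c}$, $y_c=0$ of (\ref{shuf}).

\section{Codes and Eulerian statistics}

For a sub-diagonal word, define $\eul$ as in \cite{Sk,FH,Han}: it vanishes on the
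empty word, and $\eul(c_1c')=\eul(c')+[c_1>\eul(c')]$.

\begin{theorem}\label{euler}
For every composition $I$,
\begin{multline*}
\sum_{\sigma\in\CC_I}t^{\des(\sigma)}\prod_i
\bigl(x_{\Mc_i(\sigma)}+y_{\Mc_i(\wt\sigma)}\bigr)\\
=\sum_{\sigma\in\CC_I}t^{\eul(\Ic(\sigma))}\prod_i
\bigl(x_{\Ic_i(\sigma)}+y_{\Ic_i(\wt\sigma)}\bigr).
\end{multline*}
\end{theorem}

Write $x_{[a,b]}=\{x_a,\ldots,x_b\}$, and similarly for $y$. By induction on
$\ell(I)$, the following lemma gives the identity on $\CC_{\le I}$. The theorem
then follows by inclusion-exclusion.

\begin{lemma}
Take either $G=H=\Mc$ with the statistic $\des$, or $G=H=\Ic$ with the statistic
$\eul\circ\Ic$. Let $\beta\in\SG_l$ have statistic $e$, and let $0\le s\le r$.
The sum of $\prod_{i\le r}(x_{G_i(\sigma)}+y_{H_i(\wt\sigma)})$ over the
$\sigma\in\id_r\ssh\beta$ with statistic $e+s$ is
\begin{equation}\label{split}
h_{r-s}\bigl(x_{[0,e+s]}\,|\,y_{[l-e,l+r-1]}\bigr)\;
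h_s\bigl(x_{[e+s,l]}\,|\,y_{[0,l-e-1]}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The invcode.} The first $r$ entries of $\Ic(\sigma)$ run over the sequences
$0\le c_1\le\cdots\le c_r\le l$, and the letter $i$ contributes
$x_{c_i}+y_{l+r-i-c_i}$. The statistic is $e+s$ if and only if
$c_{r-s}\le e+s\le c_{r-s+1}$, an inequality being omitted when its index is out
of range. If $e+s>l$, both the sum and (\ref{split}) vanish. Otherwise the sum
splits into two independent sums. After a shift of indices, Lemma~\ref{run} for
$G=H=\Ic$ reads
$$\sum_{a\le c_1\le\cdots\le c_j\le b}\ \prod_{i=1}^j(x_{c_i}+y_{N-i-c_i})
=h_j\bigl(x_{[a,b]}\,|\,y_{[N-j-b,N-1-a]}\bigr).$$
The two factors of (\ref{split}) are the cases $(j,a,b,N)=(r-s,0,e+s,l+r)$ and
$(s,e+s,l,l+s)$.

\emph{The majcode.} Apply the description of the labels to $\beta$ and to
$\wt\beta$. Slot $0$ contributes $x_e+y_l$, the $\delta$-th descent contributes
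$x_{e-\delta}+y_{l-\delta}$, and the $\rho$-th rise contributes
$x_{e+\rho}+y_{\rho-1}$. An insertion increases $\des$ exactly when it is made at
a rise.

Suppose that the slots $1,\ldots,k$ consist of $\delta$ descents and $\rho$
rises. We claim that, for all $s\ge0$, the part of our sum in which $r$ lies in a
slot $\le k$ equals
\begin{multline*}
F_{r,s}(l,e,\delta,\rho)=
h_{r-s}\bigl(x_{[e-\delta,e+s]}\,|\,y_{[l-\delta,l+r-1]}\bigr)\\
\times h_s\bigl(x_{[e+s,e+\rho]}\,|\,y_{[0,\rho-1]}\bigr).
\end{multline*}
For $k=l$, this is (\ref{split}). We argue by induction on $r$, then on $k$. For
$r=0$, both sides are $[s=0]$. For $k=0$, both are
$[s=0]\prod_{j=l}^{l+r-1}(x_e+y_j)$.

Let $r,k\ge1$. Putting $r$ in slot $k$ leaves the types of the slots
$1,\ldots,k-1$ unchanged and makes slot $k$ a descent. So if slot $k$ of $\beta$
is a descent, we have to check that
\begin{multline*}
F_{r,s}(l,e,\delta,\rho)-F_{r,s}(l,e,\delta-1,\rho)\\
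=(x_{e-\delta}+y_{l-\delta})\,F_{r-1,s}(l+1,e,\delta,\rho),
\end{multline*}
and if it is a rise, that
\begin{multline*}
F_{r,s}(l,e,\delta,\rho)-F_{r,s}(l,e,\delta,\rho-1)\\
=(x_{e+\rho}+y_{\rho-1})\,F_{r-1,s-1}(l+1,e+1,\delta+1,\rho-1).
\end{multline*}
In the second equation, both sides vanish if $s=0$ or $s>\rho$. In all other
cases, these equations follow from
$$h_j(X\cup x\,|\,Y\cup y)-h_j(X|Y)=(x+y)\,h_{j-1}(X\cup x\,|\,Y),$$
applied to the first factor of $F$ for a descent and to the second for a rise.
\end{proof}

For $y_c=0$, Han \cite{Han} replaces $\des$ by $\Des$, and $\eul$ by the
statistic $\El$ such that $\El\circ\Mc=\Des$. This is impossible in
Theorem~\ref{euler}. Indeed, on $\CC_{12}=\{213,231\}$ the codes $\Mc$ and $\Ic$
coincide and the two descent sets differ, so the identity would hold term by
term. But the mirror image $312$ of $213$ has majcode $010$ and invcode $110$.

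\section{Converse statements}\label{sec-conv}

\subsection{The codes}

\begin{theorem}
Two codes $G$ and $H$ satisfy {\rm(\ref{ribbon})} for all compositions and all
systems of pseudo-roots if and only if both are acceptable.
\end{theorem}

\begin{proof}
Assume (\ref{ribbon}). In (\ref{prod}), take $z'(K,v)=x_v$ and
$z''(K,\bar v)=-b_{|K|}$, with central indeterminates $x_v$ and free noncommuting
$b_c$. Then $w(1\ssh_k\beta)=x_{\tau_\beta(k)}+b_{l-k}$, whatever $H$ is.

Suppose that (\ref{acc}) fails for $G$ at some $\beta\in\SG_l$, with $l$ minimal.
Choose an acceptable code $G'$ whose labels $\tau'_\gamma$ agree with
$\tau_\gamma$ for all $\gamma$ of size $\le l$. On $\SG_{l+2}$, the codes $G$ and
$G'$ can differ only in their first entry. The permutations of $\SG_{l+2}$ with
$1$ to the left of $2$ form a union of classes $\CC_I$, so their total weight is
the same for $(G,H)$ and for $(G',\Ic)$. Subtracting, and keeping the terms of
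degree one in $x$, we find
$$\sum_{\beta'=1\ssh_k\beta\in\SG_{l+1}}\
\sum_{j=0}^k\bigl(x_{\tau_{\beta'}(j)}-x_{\tau'_{\beta'}(j)}\bigr)\;
b_{\Ic_1(\wt{\beta'})}\cdots b_{\Ic_{l+1}(\wt{\beta'})}=0.$$
The words in the $b_c$ are pairwise distinct. Hence
$\tau_{\beta'}[0,k]=\tau'_{\beta'}[0,k]=\tau_\beta[0,k]$ for every $\beta'$, a
contradiction.

For $H$, take $z'(K,v)=b_{|K|}$ and $z''(K,\bar v)=-y_v$, so that
$w(1\ssh_k\beta)=b_k+y_{\eta_\beta(k)}$. The same argument, applied to the
permutations with $1$ to the right of $2$, gives (\ref{coacc}).
\end{proof}

\subsection{The classes}

\begin{theorem}
Let $f$ be a scalar function on $\SG_n$. The polynomial
$\sum_\sigma f(\sigma)\prod_ix_{G_i(\sigma)}$ is the same for all acceptable
codes $G$ if and only if $f$ is constant on each class $\CC_I$.
\end{theorem}

\begin{proof}
The condition is sufficient by (\ref{HNT}). Conversely, let $c^I$ be the word
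made of $i_1$ letters $n_1$, then $i_2$ letters $n_2$, and so on. It is its own
only sub-diagonal rearrangement, since $n_a$ can occur only in the first $n-n_a$
positions. Thus the coefficient of $\prod_ix_{c^I_i}$ is $f(G^{-1}(c^I))$. It
remains to find, for each $\sigma\in\CC_I$, an acceptable code such that
$G(\sigma)=c^I$.

We have $G_n(\sigma)=0=c^I_n$, and we choose the labels of $\sigma^{(i+1)}$ for
$i=n-1,\ldots,1$ in turn. Write $\sigma^{(i+1)}=1\ssh_k\beta$. If $i\in\Des(I)$,
the letter $i$ goes to a slot $>k$, and $c^I_i=n-i$ lies outside
$\tau_\beta[0,k]$. Otherwise it goes to a slot $\le k$, and
$c^I_i=c^I_{i+1}=\tau_\beta(k)$. In both cases, (\ref{acc}) allows us to give
this slot the label $c^I_i$.
\end{proof}

Bj\"orner and Wachs \cite{BW} proved that $\inv$ and $\maj$ are equidistributed
on the linear extensions of a forest labelled in postorder. This has no analogue
for sorted codes, even if one compares only $\Ic$ and $\Mc$. Consider the
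permutations of $\SG_5$ in which $1$ and $2$ precede $3$. Among them, the sorted
code $00111$ is obtained three times by the invcode ($41235$, $21534$, $15234$),
and only twice by the majcode ($12435$, $12534$).

\subsection{The weights}

By (\ref{interval}), the majcode involves only the $z(A,v)$ for which $A$ and
$Av$ are intervals of $\NN$, with $A$ possibly empty.

\begin{theorem}
Let these $z(A,v)$ be arbitrary nonzero elements of a ring without zero divisors,
and put $a_c=z([0,c-1],c)$. Then {\rm(\ref{nc})} holds for $G=\Mc$ and all $I$ if
and only if {\rm(\ref{lin})} and {\rm(\ref{quad})} hold for $K=[p+1,q-1]$, $u=p$,
$v=q$ and all $0\le p<q$.
\end{theorem}

\begin{proof}
Call these the relations of degree $1$ and $2$ at $(p,q)$. They suffice to define
$E_A$ for all intervals $A$. When the barred weights are zero, the proof of
Theorem~\ref{main} for the majcode uses nothing else. This proves sufficiency.

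Now assume (\ref{nc}), and write $W(\sigma)$ for the term of $\sigma$ in its
left-hand side. A saturated chain $\Gamma$ of intervals starting from $\emptyset$
determines a sequence of weights $z_0,z_1,\ldots$, and we put
$$s_1(\Gamma)=\sum_jz_j,\qquad
s_2(\Gamma)=\sum_{j\le k}z_jz_k=s_1(\Gamma)^2-\sum_{j>k}z_jz_k.$$
Two chains with the same top are connected by moves which exchange $[p,q-1]$ and
$[p+1,q]$ between $[p+1,q-1]$ and $[p,q]$. Up to sign, such a move changes $s_1$
by the difference of the two sides of (\ref{lin}) at $(p,q)$. If all relations of
degree $1$ hold, it changes $s_2$ by the corresponding difference for
(\ref{quad}).

We prove the relations of degree $r=1$ first, then those of degree $r=2$. For
$\beta\in\SG_l$, let $\Gamma_\beta$ be the chain of the sets $\tau_\beta[0,k]$,
and let $\Gamma_0$ be the chain of the sets $[0,k]$, $k\le l$. The sum of
$W(\sigma)$ over $\id_r\ssh\beta$ is $s_r(\Gamma_\beta)W(\beta)$. This is clear
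for $r=1$. For $r=2$, it follows from (\ref{acc}), because $s_1$ then depends
only on the top of a chain. The union of the sets $\id_r\ssh\beta$ over
$\beta\in\CC_J$ is a union of two classes. Applying (\ref{nc}) to these and to
$\CC_J$, we get, for each composition $J$ of $l$,
\begin{equation}\label{test}
\sum_{\beta\in\CC_J}\bigl(s_r(\Gamma_\beta)-s_r(\Gamma_0)\bigr)W(\beta)=0.
\end{equation}

Suppose that the relations of degree $r$ hold at all $(p',q')$ with $q'<q$, and
take $l=q+1$. If $\beta$ ends with exactly $e$ consecutive descents, where
$0\le e\le q$, then by (\ref{interval}) the chain $\Gamma_\beta$ ends with
$$[e,q-1]\subset[e,q]\subset[e-1,q]\subset\cdots\subset[0,q]\subset[0,q+1].$$
The part below $[e,q-1]$ can be changed without affecting $s_r$. So
$s_r(\Gamma_\beta)=\theta_e$ depends only on $e$, and $\theta_0=s_r(\Gamma_0)$.
Moreover, for $e<q$, comparing two chains through $[e+1,q-1]$ shows that
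$\theta_{e+1}=\theta_e$ is equivalent to the relation of degree $r$ at $(e,q)$.

Apply (\ref{test}) with $\Des(J)=[1,e]$. In a permutation of $\CC_J$, the letters
$e+1,\ldots,q+1$ appear in increasing order. It therefore ends with at most $e$
consecutive descents, with equality only for
$\beta=(e+1)\cdots(q+1)\,e\cdots1$. By induction on $e$, Equation (\ref{test})
reduces to $(\theta_e-\theta_0)W(\beta)=0$. Since $W(\beta)\ne0$, we conclude
that $\theta_e=\theta_0$ for all $e\le q$.
\end{proof}

In particular, if $z(A,v)=a_v$ depends on $v$ only, then (\ref{nc}) holds for the
majcode only when the $a_v$ commute pairwise. This explains the failure noted in
\cite{HNT}.

\section{Tables}\label{sec-tables}

Here is the class $\CC_{22}$. Each code of $\sigma$ is followed by that of
$\wt\sigma$.
$$
\begin{array}{c@{\qquad}ccc@{\qquad}cc}
\sigma&\Ic&\Mc&\Sc&\des&\eul\circ\Ic\\
1324&0100,\,3110&1100,\,3010&0200,\,2110&1&1\\
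1342&0200,\,3010&1200,\,3110&0100,\,2010&1&1\\
3124&1100,\,2110&0100,\,2010&2200,\,3110&1&1\\
3142&1200,\,2010&2200,\,0110&2100,\,1010&2&1\\
3412&2200,\,1010&0200,\,2110&1100,\,3010&1&2
\end{array}
$$
After division by $(x_0+y_0)(x_0+y_1)$, both sides of Theorem~\ref{euler} are
equal to
$$t\,(x_0+x_1+y_2+y_3)(x_1+x_2+y_0+y_1)+t^2(x_2+y_0)(x_2+y_1).$$
For $t=1$, this is $h_2(X_2|Y_3)-(x_0+y_2)(x_0+y_3)$, in agreement with
Corollary~\ref{cor-double}. The scode gives the same value.

\end{document}
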